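\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Continued fractions with $SL(2,\mathbb{Z})$-branches: coupling and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the maps $K_\alpha$ given by $x\mapsto -1/x$ modulo $1$ on the interval $[\alpha-1,\alpha)$. Carminati, Isola and Tiozzo proved that the metric entropy of $K_\alpha$ is strictly increasing, then constant, then strictly decreasing in $\alpha$, with transitions at $\frac{3-\sqrt5}{2}$ and $\frac{\sqrt5-1}{2}$.

We give a short proof of this theorem, by coupling the orbits of one point under two maps of the family. The coupling has two states, and it yields a pointwise inequality between the derivatives of the iterates. The proof needs neither matching intervals, nor natural extensions, nor the continuity of the entropy.
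\end{abstract}

\maketitle

\section{Introduction}

A continued fraction algorithm alternates two operations: an inversion, and the removal of an integer part. If the inversion is $x\mapsto-1/x$, and the remainder is required to lie in $[\alpha-1,\alpha)$ for a fixed $\alpha\in(0,1)$, then the algorithm is generated by the following self-map of that interval:
$$K_\alpha(x):=-\frac1x-\left\lfloor-\frac1x+1-\alpha\right\rfloor,\qquad K_\alpha(0):=0.$$
These maps come from the case $b-a=1$ of the \emph{$(a,b)$-continued fractions} of Katok and Ugarcovici \cite{KU1,KU2}. They are the orientation-preserving relatives of Nakada's \emph{$\alpha$-continued fraction maps} $T_\alpha$ \cite{N1}, whose entropy has been studied as a function of the parameter in \cite{LM,NN,T}, among others.

Let $\mu_\alpha$ be the absolutely continuous invariant probability measure (a.c.i.p.) of $K_\alpha$, and let $h(\alpha)$ be the corresponding metric entropy. At the endpoints of the parameter interval, where there is no a.c.i.p., we put $h(0)=h(1):=0$. Let $g:=\frac{\sqrt5-1}{2}$, so that $g^2=1-g$. Our purpose is to give a simple proof of the main theorem of \cite{CIT}.

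\begin{theorem}[Carminati, Isola, Tiozzo]\label{T:main}
The entropy $h$ increases strictly on $[0,g^2]$, takes a single value on $[g^2,g]$, and decreases strictly on $[g,1]$.
\end{theorem}

By symmetry, it suffices to compare two parameters $\alpha<\beta\le 1/2$. We shall run $K_\alpha$ and $K_\beta$ from the same point, letting the $K_\beta$-orbit pause from time to time. The pauses can be chosen so that, modulo $1$, the $K_\beta$-orbit always either agrees with the $K_\alpha$-orbit or is one inversion ahead of it. Hence $K_\beta$ achieves at least as much expansion as $K_\alpha$ in no more steps, and Rohlin's formula gives $h(\alpha)\le h(\beta)$. If $\alpha\ge g^2$ there are no pauses at all. If $\beta\le g^2$ they have positive frequency, and we obtain the estimate
\begin{equation}\label{eq:gap}
h(\alpha)\le\Big(1-\mu_\alpha\big([\alpha-1,\beta-1)\big)\Big)\,h(\beta)\qquad\textup{for all }0<\alpha<\beta\le g^2 .
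\end{equation}

\subsection{Relation to earlier work}
To our knowledge, the only previous proof of Theorem \ref{T:main} is the one in \cite{CIT}. It begins by constructing intervals of parameters, labelled by Farey words, on which the orbits of $\alpha$ and $\alpha-1$ eventually meet (\emph{matching}). On each of them, the monotonicity of $h$ is read off from a formula of the type found by Nakada and Natsui \cite{NN}. To pass from these intervals to the whole parameter space, one shows that their complement has dimension zero, and one uses the H\"older continuity of $h$, obtained by the method of \cite{T}. None of these steps is needed below. That analysis also gives results on the regularity of $h$ and on the bifurcation set, which we do not address.

Our argument draws on several known ideas. The identities of Lemma \ref{L:identities} are forms of the relation of order three in the modular group. This relation also underlies the singularization of continued fractions \cite{Kra}, the cycle property of \cite{KU1} and the matching in \cite{CIT}. The idea of comparing entropies through the time lag between two orbits is due to Nakada and Natsui \cite{NN}, who apply it to nearby parameters in one matching interval. It is classical that the nearest integer algorithm takes the fewest steps (see \cite{BHS} for a geometric account). Nakada \cite{N2} used the geodesic continued fractions of \cite{BHS} to prove that $T_\alpha$ has smaller entropy than $T_{1/2}$ for $\alpha<g^2$. What we add is a coupling which works for every pair $\alpha<\beta\le1/2$, whether or not any matching occurs.

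\subsection*{Structure of the paper}
In section \ref{S:coupling} we construct the coupling and count its pauses, and in section \ref{S:entropy} we deduce Theorem \ref{T:main}. The standard ergodic properties of a single map $K_\alpha$ are derived in the appendix from two general results, Rychlik's theorem and Rohlin's formula.

\section{Coupling of orbits}\label{S:coupling}

\subsection{A common phase space}
Let $\{x\}$ denote the fractional part of $x$, and define on $(0,1)$ the maps
$$A(x):=\left\{-\frac1x\right\},\qquad B(x):=\left\{\frac1{1-x}\right\}.$$
From now on we identify $[\alpha-1,\alpha)$ with $[0,1)$ via $x\mapsto\{x\}$. This change of coordinates is a piecewise translation, so it affects neither derivatives nor entropy. We get
$$K_\alpha(x)=\left\{\begin{array}{ll}A(x)&\textup{if }0<x<\alpha\\ B(x)&\textup{if }\alpha\le x<1.\end{array}\right.$$
Away from the discontinuities, the derivatives $A'(x)=x^{-2}$ and $B'(x)=(1-x)^{-2}$ are larger than $1$. We shall write composition as juxtaposition.

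\begin{lemma}\label{L:identities}
The maps $A$ and $B$ satisfy
$$\begin{array}{llll}
B(x)=\dfrac{x}{1-x}&\textup{and}&AB(x)=A(x)&\textup{ for }0<x<1/2,\\[9pt]
A(x)=2-\dfrac1x&\textup{and}&BA(x)=B(x)&\textup{ for }1/2<x<1.
\end{array}$$
\end{lemma}

\begin{proof}
If $x<1/2$, then $\frac1{1-x}\in(1,2)$, so $B(x)=\frac{x}{1-x}$ and $-\frac1{B(x)}=-\frac1x+1$. If $x>1/2$, then $-\frac1x\in(-2,-1)$, so $A(x)=2-\frac1x$ and $\frac1{1-A(x)}=\frac1{1-x}-1$. In both cases, it remains to take fractional parts.
\end{proof}

In particular, $B$ is strictly increasing on $(0,1/2)$ and $A$ is strictly increasing on $(1/2,1)$.

\subsection{The coupling}
Let us fix $0<\alpha<\beta\le1/2$. Let $X$ be the set obtained by removing from $(0,1)$ the $SL(2,\ZZ)$-orbits of $0$, $\alpha$ and $\beta$. Its complement is countable and contains the rationals. Each of the maps $A,B,K_\alpha,K_\beta$ sends $X$ into $X$, and agrees with a single M\"obius transformation near any point of $X$.

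Given $x\in X$, let $y_m:=K_\alpha^m(x)$. We define a \emph{clock} $n_m\ge0$ and a \emph{state} $\epsilon_m\in\{0,1\}$ recursively, by setting $n_0=\epsilon_0=0$ and following the table below. Exactly one line applies at each step.
$$\begin{array}{|c|c|l||c|c||l|}
\hline
&\epsilon_m&\textup{position of }y_m&n_{m+1}-n_m&\epsilon_{m+1}&\textup{identity near }y_m\\
\hline
\textup{(a)}&0&y_m\notin[\alpha,\beta)&1&0&K_\beta=K_\alpha\\
\textup{(b)}&0&y_m\in[\alpha,\beta)&1&1&K_\beta=A=AB=AK_\alpha\\
\hline
\textup{(c)}&1&y_m<\alpha&0&0&A=K_\alpha\\
\textup{(d)}&1&\alpha\le y_m<1/2&0&1&A=AB=AK_\alpha\\
\hline
\textup{(e)}&1&y_m>1/2,\ A(y_m)\ge\beta&1&0&K_\beta A=BA=B=K_\alpha\\
\textup{(f)}&1&y_m>1/2,\ A(y_m)<\beta&1&1&K_\beta A=AA=ABA=AB=AK_\alpha\\
\hline
\end{array}$$

\begin{proposition}\label{P:coupling}
For every $m\ge0$ we have $K_\beta^{n_m}=A^{\epsilon_m}K_\alpha^m$ in a neighbourhood of $x$. Consequently,
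\begin{equation}\label{eq:derivative}
(K_\beta^{n_m})'(x)=y_m^{-2\epsilon_m}\,(K_\alpha^m)'(x)\ \ge\ (K_\alpha^m)'(x).
\end{equation}
\end{proposition}

\begin{proof}
The identities in the last column follow from the definition of $K_\alpha$ and $K_\beta$ and from Lemma \ref{L:identities}. The assumption $\beta\le1/2$ allows us to use $A=AB$ at the point $y_m$ in line (b), and at the point $A(y_m)$ in line (f). In each line, the identity says that
$$K_\beta^{\,n_{m+1}-n_m}A^{\epsilon_m}=A^{\epsilon_{m+1}}K_\alpha\qquad\textup{near }y_m.$$
The first claim follows by induction on $m$, and the second by the chain rule.
\end{proof}

Since $n_m\le m$ and $K_\beta'>1$, we already have a pointwise form of monotonicity.

\begin{corollary}\label{C:pointwise}
For all $x\in X$ and $m\ge0$ we have $(K_\alpha^m)'(x)\le(K_\beta^m)'(x)$.
\end{corollary}

\subsection{Counting the pauses}
We call the time $m$ a \emph{pause} if $n_{m+1}=n_m$, that is, if $\epsilon_m=1$ and $y_m<1/2$. Thus $m-n_m$ is the number of pauses before time $m$. We shall compare it with the number of visits to $[\alpha,\beta)$,
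$$v_m:=\#\{0\le j<m\ :\ y_j\in[\alpha,\beta)\}.$$

\begin{lemma}\label{L:pauses}
For every $m\ge0$ the following hold:
\begin{enumerate}
\item if $\alpha\ge g^2$, then $\epsilon_m=1$ implies $y_m\ge g$, and $n_m=m$;
\item if $\beta\le g^2$, then $n_m\le m-v_m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Note that $B(g^2)=g$ and $A(g)=g^2$. We prove the implication by induction; it is vacuous for $m=0$. If $\epsilon_{m+1}=1$, then step $m$ is of type (b) or (f), as type (d) is excluded by the inductive hypothesis. In case (b) put $z:=y_m$, and in case (f) put $z:=A(y_m)\ge A(g)$. In both cases $g^2\le z<1/2$ and $y_{m+1}=B(z)$, hence $y_{m+1}\ge B(g^2)=g$. Since $g>1/2$, it follows that there are no pauses.

(2) It suffices to show that, whenever $y_j$ and $y_{j'}$ lie in $[\alpha,\beta)$ with $j<j'$, there is a pause in $(j,j']$. Consider the condition
\begin{equation}\label{eq:trap}
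\epsilon_k=1\quad\textup{and}\quad y_k<B(\beta)=\frac{\beta}{1-\beta}.
\end{equation}
It holds for $k=j+1$, because step $j$ is of type (b) or (d). Suppose that it holds at a time $k$ which is not a pause. Then $y_k>1/2$, so
$$A(y_k)=2-\frac1{y_k}<3-\frac1\beta\le\beta,$$
where the last inequality comes from $\beta+\beta^{-1}\ge g^2+g^{-2}=3$. Thus step $k$ is of type (f), and $y_{k+1}=B(A(y_k))<B(\beta)$, so \eqref{eq:trap} holds at time $k+1$. Therefore, if there is no pause in $(j,j')$, then $\epsilon_{j'}=1$. Since $y_{j'}<1/2$, the time $j'$ is then a pause.
\end{proof}

\section{Entropy}\label{S:entropy}

The only input from ergodic theory, besides Birkhoff's theorem, is the following standard statement. For completeness, a proof is given in the appendix.

\begin{proposition}\label{P:ergodic}
For each $\alpha\in(0,1)$ the map $K_\alpha$ has a unique a.c.i.p.\ $\mu_\alpha$. It is ergodic and equivalent to Lebesgue measure, and
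$$h(\alpha)=\int\log K_\alpha'\ d\mu_\alpha\in(0,\infty).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
For irrational $x$ we have $B(1-x)=1-A(x)$. Hence $x\mapsto1-x$ conjugates $K_\alpha$ to $K_{1-\alpha}$ outside a countable set, and $h(\alpha)=h(1-\alpha)$. Moreover, $h(0)=0<h(\alpha)$ for $\alpha\in(0,1)$. So it is enough to prove that $h$ is constant on $[g^2,1/2]$ and strictly increasing on $(0,g^2]$.

Let $0<\alpha<\beta\le1/2$. By Proposition \ref{P:ergodic} and Birkhoff's theorem, Lebesgue-almost every $x\in X$ satisfies
$$\frac1m\log(K_\alpha^m)'(x)\to h(\alpha),\qquad\frac1m\log(K_\beta^m)'(x)\to h(\beta),\qquad\frac{v_m}m\to p,$$
where $p:=\mu_\alpha([\alpha,\beta))\in(0,1)$. Let us fix such a point $x$.

If $\alpha\ge g^2$, then \eqref{eq:derivative} and Lemma \ref{L:pauses} (1) give
$$(K_\alpha^m)'(x)\le(K_\beta^m)'(x)\le g^{-2}\,(K_\alpha^m)'(x),$$
hence $h(\alpha)=h(\beta)$.

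If $\beta\le g^2$, put $N_m:=m-v_m+1$, so that $N_m/m\to1-p>0$. By Lemma \ref{L:pauses} (2) we have $n_m\le N_m$. Using \eqref{eq:derivative} and $K_\beta'>1$, we get
$$\frac1m\log(K_\alpha^m)'(x)\le\frac{N_m}m\cdot\frac1{N_m}\log(K_\beta^{N_m})'(x).$$
In the limit, $h(\alpha)\le(1-p)\,h(\beta)<h(\beta)$. This proves the theorem, as well as \eqref{eq:gap}, which is the same inequality in the original coordinates.
\end{proof}

The convention at the endpoints plays no real role. If one defines $h(0)$ and $h(1)$ as one-sided limits instead, then the theorem follows just as well from strict monotonicity on $(0,g^2]$.

\subsection{Comparison with Nakada's $\alpha$-continued fractions}
In the coordinates of section \ref{S:coupling}, the map $T_\alpha$ is obtained from $K_\alpha$ by replacing $A$ with the Gauss map $G(x):=\{1/x\}$. The identity $GB=G$ still holds on $(0,1/2)$, but $BG=B$ fails on $(1/2,1)$. Lines (e) and (f) of the table are therefore lost, in agreement with the fact that the entropy of $T_\alpha$ is not monotone near $\alpha=0$ \cite{NN}.

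\section*{Appendix}

We shall use the following two classical results.

\smallskip
\noindent\textbf{Rychlik's theorem} \cite{Ry}. \emph{Let $f$ be a self-map of a bounded interval, which is monotone and $C^1$ on each of countably many disjoint open intervals, whose union $U$ has countable complement. Let $\varphi:=1/|f'|$ on $U$ and $\varphi:=0$ elsewhere. If $\varphi$ has bounded variation and $\sup\varphi<1$, then $f$ has an a.c.i.p., and every a.c.i.p.\ of $f$ has a density of bounded variation.}

\smallskip
\noindent\textbf{Rohlin's formula} (\cite{VO}, Section 9.7). \emph{Let $f$ preserve a probability measure $\mu$, and suppose it has a countable one-sided generating partition of finite entropy, on each element of which $f$ is invertible. Then $h_\mu(f)=\int\log J_\mu f\,d\mu$, where $J_\mu f$ is the Jacobian of $f$ with respect to $\mu$.}

\begin{proof}[Proof of Proposition \ref{P:ergodic}]
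Write $K:=K_\alpha$. The endpoints of its branches are among the points $\alpha$, $1/k$ and $1-1/k$, with $k\ge1$. On the branches, $\varphi$ equals $x^2$ to the left of $\alpha$ and $(1-x)^2$ to the right. Thus $\sup\varphi\le\max\{\alpha,1-\alpha\}^2<1$, and $\varphi$ has bounded variation because $\sum k^{-2}<\infty$. So Rychlik's theorem applies.

Let $\mu$ be any a.c.i.p. Its density $\rho$ has bounded variation, hence it is bounded, and it is positive on some open interval $J$. Pick a rational $r\in J$. Both $A$ and $B$ decrease denominators, so there is a least $n$ with $K^n(r)=0$. The branches of $K$ are increasing and continuous from the right, so $K^n(J)$ contains an interval $[0,\delta)$ with $\delta>0$. As $K$ maps $[\frac1{k+1},\frac1k)$ onto $[0,1)$ for all large $k$, we get $K^{n+1}(J)=[0,1)$.

Now let $\mu(E)=0$. By invariance, $J\cap K^{-(n+1)}(E)$ is $\mu$-null, hence Lebesgue-null. Its image under the piecewise M\"obius map $K^{n+1}$ is $E$, so $E$ is Lebesgue-null too. Thus every a.c.i.p.\ is equivalent to Lebesgue measure. Applying this to the normalized restriction of $\mu$ to an invariant set of positive measure, we see that $\mu$ is ergodic. Uniqueness follows, since equivalent ergodic probability measures coincide.

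Finally, the partition into branches is generating because $K$ is uniformly expanding. It has finite entropy because $\rho$ is bounded and the branches have lengths $O(k^{-2})$. The Jacobian is $J_\mu K=K'\cdot(\rho\circ K)/\rho$. Since $\rho$ is bounded, both $\log\rho$ and $\log K'$ are $\mu$-integrable. By invariance, the terms containing $\rho$ cancel in Rohlin's formula, and we obtain $h(\alpha)=\int\log K'\,d\mu$. This integral is positive, as $K'>1$.
\end{proof}

\end{document}
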